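\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2.}}

\begin{document}

\title[Inner balls in overdetermined obstacle problems]{Inner ball theorems for overdetermined obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35N25, 35R35, 35J86, 35J92, 35B06.}
\keywords{Obstacle problem, Serrin-type problem, two-phase problem, quadrature surface, inner ball condition, hyperbolic convexity.}

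\begin{abstract}
We study overdetermined obstacle problems in which the obstacle has no symmetry. For the Serrin-type problem we prove that the domain, and every superlevel set of the solution, is a union of balls centered in the convex hull of the coincidence set. This gives a sharp bound for the principal curvatures. The theorem holds for the Laplacian in the plane and for the $p$-Laplacian in $\R^N$ with $p\ge N$, with any constant nonnegative source. For the Laplace equation in dimension $N\ge3$ we prove it for domains that are mean convex or large compared with the coincidence set. For two-phase problems whose interface is a level surface, the corresponding statement holds in the whole space, and it holds in a ball if and only if $N=2$. The main proof follows the method of moving planes with a convexity argument in the hyperbolic geometry of each half-space.
\end{abstract}

\maketitle

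\section{Overdetermined obstacle problems without symmetry}

De Nitti and Sakaguchi \cite{DS} showed that, for a radial obstacle, two kinds of overdetermination force the unknown domain to be a ball: a constant normal derivative on the boundary and, in a two-phase medium, a constant value on the interface. We ask what the same conditions force when the obstacle is arbitrary. Our answer is that the single ball is replaced by a union of balls whose centers are confined by the obstacle.

\subsection{Serrin-type obstacle problem}

Let $N\ge2$ and $p\ge2$, let $f\ge0$ be a constant, and let $\Omega\subset\R^N$ be a bounded domain of class $C^{2,\alpha}$. Given an obstacle $\psi\in C(\R^N)$ with $\overline{\{\psi>0\}}\subset\Omega$, consider
\begin{equation}\label{eq:op}
\begin{cases}
\min\{-\Delta_p u-f,\ u-\psi\}=0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
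where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, together with Serrin's condition
\begin{equation}\label{eq:neumann}
\partial_\nu u=-c\quad\text{on }\partial\Omega .
\end{equation}
Here $\nu$ is the outer unit normal and $c>0$ is a constant. The problem in \cite{DS} is the case $p=2$, $f=0$.

A solution of \eqref{eq:op} is a function $u\in C^1(\overline\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, such that $u\ge\psi$ and $\mu:=-\Delta_pu-f$ is a nonnegative measure carried by the compact \emph{coincidence set}
\[
\I=\{x\in\Omega: u(x)=\psi(x)\}.
\]
We extend $u$ by zero outside $\Omega$, and we always assume that $\mu\ne0$. This is automatic if $f=0$; if $\mu=0$, the obstacle plays no role and the problem is that of Serrin \cite{Se}.

Let $K\subset\R^N$ be a nonempty compact convex set with the following property:
\begin{equation}\label{ass:K}
\begin{gathered}
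\text{for each }x\in\I\setminus K\text{ there is an open ball }B\subset\Omega,\text{ centered in }K,\\
\text{such that }x\in\partial B\text{ and }\psi\ge\psi(x)\text{ on }\partial B.
\end{gathered}
\end{equation}
For \emph{every} obstacle one may take $K=\conv\I$, or the larger set $\conv\overline{\{\psi>0\}}$, which does not depend on the solution. Condition \eqref{ass:K} also allows smaller sets. It holds if the sets $\{\psi>t\}$, $t>0$, are unions of balls centered in $K$. It holds with $K=\{0\}$ if $\psi$ is radial and $\{\psi>0\}$ lies in a concentric ball contained in $\Omega$.

\begin{theorem}[Inner ball theorem]\label{th:main1}
Let $p\ge N$, let $u$ solve \eqref{eq:op}--\eqref{eq:neumann}, and let $K$ satisfy \eqref{ass:K}. Then $\Omega$ and all the sets $\{u>t\}$, $t>0$, are unions of open balls centered in $K$. In particular, every $x\in\partial\Omega\setminus K$ is touched from inside by a ball centered in $K$, and the principal curvatures of $\partial\Omega$ satisfy
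\begin{equation}\label{eq:curv}
\kappa_i(x)\le\frac1{\dist(x,K)},\qquad i=1,\dots,N-1 .
\end{equation}
\end{theorem}

Curvatures are taken positive for a ball. The theorem covers the Laplacian in the plane, with or without a torsion term. It makes no assumption of convexity or smallness, and it applies to every solution. The bound \eqref{eq:curv} does not depend on $c$, $f$ or $p$, and it is an equality in the radial case $K=\{0\}$.

The theorem also measures, up to second order, how the symmetry depends on the obstacle. Suppose that $K\subset\overline{B_\delta(0)}$. Let $B_\rho(0)$ be the largest ball about the origin inside $\Omega$ and $B_R(0)$ the smallest one containing $\Omega$. If $\rho>\delta$, then
\[
R-\rho\le2\delta\qquad\text{and}\qquad\kappa_i\le\frac1{\rho-\delta}\quad\text{on }\partial\Omega .
\]

For the Laplacian in dimension $N\ge3$ a different argument is needed. For all $p\ge2$, Lemma~\ref{le:reflection} below shows that the inner normal ray at $x\in\partial\Omega\setminus K$ meets $K$. Let $\ell(x)$ be the distance from $x$ to $K$ along this ray, and let $H=\kappa_1+\dots+\kappa_{N-1}$.

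\begin{theorem}[The Laplacian in higher dimensions]\label{th:main2}
Let $N\ge3$, $p=2$, $f=0$, let $u$ solve \eqref{eq:op}--\eqref{eq:neumann}, and let $K\supset\I$ be compact and convex. The conclusions of Theorem~\ref{th:main1} hold in each of the following cases:
\begin{enumerate}
\item[\textbf{(a)}] $H\ge-1/\ell$ on $\partial\Omega\setminus K$; for instance, $\Omega$ is mean convex;
\item[\textbf{(b)}] $\diam\Omega\ge\Lambda\diam K$, where $\Lambda$ is a constant depending only on $N$.
\end{enumerate}
\end{theorem}

We have not been able to remove the hypotheses (a) and (b), and we do not know whether they are needed.

When $p=2$ and $f=0$, the boundary $\partial\Omega$ is a \emph{quadrature surface} for the measure $\mu/c$; see \cite{GSh} for existence and \cite{He} for non-uniqueness. That the normals of a quadrature surface meet the convex hull of the support of the measure is known from the method of moving planes \cite{Sh,GSh}. Lemma~\ref{le:reflection} adapts this first-order statement to condition \eqref{ass:K}; for $K=\{0\}$ it gives radial symmetry in every dimension, as in \cite[Theorem 1.1]{DS}. The passage from normals to balls is the content of our theorems.

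The inner ball property was discovered by Gustafsson and Sakai \cite{GS1} for planar \emph{quadrature domains}, where $\Delta u=1$ near the boundary and both $u$ and $\nabla u$ vanish on it. In \cite{GS2} they study the same question in higher dimensions and show that the property amounts to hyperbolic convexity of the complement in half-spaces. We borrow this point of view. Under Serrin's condition the gradient jumps across $\partial\Omega$, and we are not aware of an earlier inner ball theorem in this setting.

The proof of Theorem~\ref{th:main1} compares $u$ with the function whose sublevel sets are the hyperbolic convex hulls of those of $u$. The Euclidean form of this device comes from the theory of convex rings \cite{Ga,Le,CS}; see \cite{HS} for convexity in Bernoulli's problem. In our setting the supporting surfaces are spheres, and their curvature produces a term with the factor $N-p$; see \eqref{eq:key}. The comparison is made by sliding, so that no uniqueness theorem is required. Theorem~\ref{th:main2} rests on a linear equation for second derivatives of $u$ and on a cancellation at the boundary caused by \eqref{eq:neumann}.

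\subsection{Two-phase obstacle problems}

Let $G$ be either a ball $B_L(0)\subset\R^N$ with $N\ge2$, or the whole space $\R^N$ with $N\ge3$. Let $D$ be a bounded domain with $\overline D\subset G$; no regularity of $\partial D$ is assumed. The conductivity $\sigma$ equals a constant $\sigma_+>0$ in $D$ and a constant $\sigma_->0$ elsewhere. For $\psi\in C(\R^N)$ with $\overline{\{\psi>0\}}\subset D$, consider
\begin{equation}\label{eq:op2}
\begin{cases}
\min\{-\operatorname{div}(\sigma\nabla u),\ u-\psi\}=0&\text{in }G,\\
u=0&\text{on }\partial G\ \text{ (at infinity, if $G=\R^N$)},
\end{cases}
\end{equation}
with the additional condition
\begin{equation}\label{eq:dirichlet}
u=d\quad\text{on }\partial D
\end{equation}
for a constant $d>0$. Solutions are weak solutions in $H^1_{\rm loc}(G)\cap C(\overline G)\cap C^1(D)$. They are positive in $G$, so the coincidence set $\I$ is a compact subset of $D$. For radial $\psi$ and smooth $D\ni0$, the domain $D$ is a ball by \cite[Theorems 1.3 and 1.4]{DS}. For arbitrary obstacles we have the following result.

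\begin{theorem}[Inner balls in two-phase problems]\label{th:main3}
Let $u$ solve \eqref{eq:op2}--\eqref{eq:dirichlet}.
\begin{enumerate}
\item[\textbf{(i)}] If $G=\R^N$, then $D$ is a union of balls centered in $\conv\I$.
\item[\textbf{(ii)}] If $G=B_L(0)$ and $N=2$, then $D$ is a union of discs centered in $\conv(\I\cup\{0\})$. The same holds for every compact convex $K\ni0$ that satisfies \eqref{ass:K} with $\Omega=G$.
\item[\textbf{(iii)}] If $G=B_L(0)$ and $N\ge3$, then $D$ need not be a union of balls centered in $\conv(\I\cup\{0\})$, even when $D$ and $\psi$ are smooth.
\end{enumerate}
\end{theorem}

Part (ii) is proved by the argument used for Theorem~\ref{th:main1}. Part (iii) therefore shows that the factor $N-p$ is a real obstruction for that argument.

\subsection*{Outline}
Theorems \ref{th:main1}, \ref{th:main2} and \ref{th:main3} are proved in Sections \ref{sec:proof1}, \ref{sec:proof2} and \ref{sec:proof3}, respectively.

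\section{Proof of Theorem \ref{th:main1}}\label{sec:proof1}

We use the following standard facts. Functions of class $C^1$ with $-\Delta_pu\ge0$ satisfy the strong minimum principle and Hopf's lemma \cite{Va}. A solution of \eqref{eq:op} is real analytic at the points of $\Omega\setminus\I$ where $\nabla u\neq0$. Under \eqref{eq:neumann}, the boundary $\partial\Omega$ is analytic and $u$ is analytic up to it \cite{Li,KN}. By the minimum principle, the ball in \eqref{ass:K} satisfies
\begin{equation}\label{eq:ball}
u\ge u(x)\ \text{ in }B,\qquad\text{with strict inequality unless $u$ is constant in $B$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main1}]
By Lemma~\ref{le:reflection} below, for all $q,X\in\R^N$,
\begin{equation}\label{eq:R}
u(q)\ge u(X)\qquad\text{whenever }|q-a|\le|X-a|\text{ for every }a\in K .
\end{equation}
In particular,
\begin{equation}\label{eq:mono}
\nabla u(x)\cdot e\le0\qquad\text{if }x\in\overline\Omega\text{ and }x\cdot e>h_K(e):=\max_{a\in K}a\cdot e .
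\end{equation}

\step{1}{The hyperbolic envelope}
Let $\Pi$ be an open half-space whose closure does not meet $K$. Choose coordinates $x=(x',y)\in\R^{N-1}\times\R$ with $\Pi=\{y>0\}$, so that $K\subset\{y<0\}$. Fix $L$ with $\overline\Omega\subset B_{L/4}(0)$ and put $Q=\overline\Pi\cap\overline{B_L(0)}$. The map
\[
z(x)=(x',|x|^2)
\]
is a homeomorphism of $Q$ onto the convex body $\{(x',s):|x'|^2\le s\le L^2\}$, and a diffeomorphism on $\Pi$. It sends hyperbolic geodesics to straight lines. For $a\in\partial\Pi$, the function $|x-a|^2$ is affine in $z$.

A \emph{representation} of $q\in Q$ is a finite convex combination $z(q)=\sum_i\alpha_iz(x_i)$ with $x_i\in Q$ and $\alpha_i>0$. Define
\[
u_*(q)=\min\Big\{\max_iu(x_i)\Big\},\qquad F_t=\{x\in Q:u(x)\le t\}\quad(t\ge0),
\]
where the minimum is over all representations of $q$. By Carath\'eodory's theorem the minimum is attained, $u_*$ is lower semicontinuous, and $z(\{u_*\le t\})=\conv z(F_t)$. Clearly $0\le u_*\le u$. Moreover $u_*=u$ on $Q\cap\partial\Pi$, since $z$ maps this set to extreme points of $z(Q)$. Our goal is
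\begin{equation}\label{eq:goal}
u_*=u\quad\text{in }Q .
\end{equation}
We record two observations.
\begin{enumerate}
\item[\textbf{(A)}] \emph{If $q\in Q$ lies in a ball $B_r(a)$ with $a\in K$, then every representation of $q$ contains a point of $B_r(a)$.} Indeed, let $\bar a$ be the point where the segment $[a,q]$ meets $\partial\Pi$. The ball with center $\bar a$ and radius $r-|a-\bar a|$ contains $q$ and lies in $B_r(a)$, and $|q-\bar a|^2=\sum\alpha_i|x_i-\bar a|^2$.
\item[\textbf{(B)}] \emph{If $P$ is an affine function of $z$ that is nonnegative on $F_t$ and negative somewhere in $Q$, then $\{x\in\R^N:P<0\}$ is a ball centered on $\partial\Pi$ and contained in $\{u>t\}$.} Indeed, $P$ is even in $y$, nonnegative on $\partial B_L(0)$ and negative somewhere inside. So the coefficient of $|x|^2$ in $P$ is positive, and $\{P<0\}$ is a ball in $B_L(0)$. We have $u>t$ on its part in $\overline\Pi$, and on the other part by \eqref{eq:R}.
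\end{enumerate}

\step{2}{A family of strict subsolutions}
Fix $\tau_0>0$. For small $\eps>0$ set
\[
\begin{cases}
\Phi(t)=(1-\eps)t+\eps^2t^2,\quad\theta=1+2\eps&\text{if }f=0,\\
\Phi(t)=(1+\eps)t+\eps^2t^2,\quad\theta=1-\big(1-\tfrac1{2p}\big)\eps&\text{if }f>0 .
\end{cases}
\]
For $\tau\ge\tau_0$ and $q\in Q$ put
\[
X=X(q,\tau)=\theta q+\tau e_N,\qquad w_\tau(q)=\Phi(u(X)).
\]
In both cases $\theta\Phi'(0)>1$ and $\Phi''>0$. In the second case we also have $\theta^p(\Phi')^{p-1}<1$ on $[0,\max u]$. Hence, if $X\in\Omega\setminus\I$ and $\nabla u(X)\ne0$,
\begin{equation}\label{eq:sub}
\Delta_pw_\tau=\theta^p\Big((p-1)(\Phi')^{p-2}\Phi''\,|\nabla u|^p-(\Phi')^{p-1}f\Big)>-f .
\end{equation}
We claim that, for small $\eps$ and all $\tau\ge\tau_0$ and $q\in Q$,
\begin{equation}\label{eq:margin}
u(q)>w_\tau(q)\quad\text{if }X\in\overline\Omega,\qquad\qquad u_*(q)>w_\tau(q)\quad\text{if }X\in\I .
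\end{equation}

Write $q\prec X$ if $|q-a|<|X-a|$ for all $a\in K$; this is an open relation. If $X(q,\tau)\in\overline\Omega$, then $\tau\le L/4$ and $|q|<L$. Also $q\prec X$, because $|X-a|^2-|q-a|^2\ge\tau_0^2-O(\eps)$. Applying \eqref{eq:R} to $X$ and to nearby points of $\Omega$, we obtain $u(q)\ge u(X)$ and $u(q)>0$. If $X\in\I$, then $q$ lies in the ball that \eqref{ass:K} attaches to $X$, so $u_*(q)\ge u(X)>0$ by (A) and \eqref{eq:ball}. When $f=0$ this proves \eqref{eq:margin}, since $\Phi(t)<t$ for $0<t\le\max u$.

When $f>0$, the function $u$ is not constant on any open subset of $\Omega$. Take first $\eps=0$. If $u(q)=u(X)$, then $q\prec\frac12(q+X)\prec X$ and \eqref{eq:R} make $u$ constant near the midpoint, which is impossible. The second inequality is strict by \eqref{eq:ball}. Thus \eqref{eq:margin} holds for $\eps=0$. It persists for small $\eps$ by compactness and the lower semicontinuity of $u_*$.

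\step{3}{Sliding}
We shall show that
\begin{equation}\label{eq:slide}
u_*(q)>w_\tau(q)\qquad\text{for all }q\in Q,\ \tau\ge\tau_0\text{ with }X(q,\tau)\in\overline\Omega .
\end{equation}
This gives $u_*\ge w_{\tau_0}$ in $Q$, and \eqref{eq:goal} follows on letting $\eps\to0$ and then $\tau_0\to0$.

Suppose that \eqref{eq:slide} fails. The pairs that violate it form a compact set; choose one, $(x_0,\tau)$, with $\tau$ maximal. Write $w=w_\tau$ and $X_0=X(x_0,\tau)$. By maximality and continuity in $\tau$,
\[
u_*\ge w\ \text{ in }Q,\qquad u_*(x_0)=w(x_0)=:t .
\]
By \eqref{eq:margin} we have $X_0\notin\I$ and $u(x_0)>t$. In particular $x_0\notin\partial\Pi$, so $x_0$ is an interior point of $Q$. Choose a representation
\[
z(x_0)=\sum_{i=1}^k\alpha_iz(x_i)
\]
with distinct points $x_i\in F_t$. Since $x_0\notin F_t$, we have $k\ge2$.

\step{4}{The supporting sphere}
For small $h>0$ we have $X(x_0-he_N,\tau+\theta h)=X_0$, so $u_*(x_0-he_N)>t$ by the maximality of $\tau$. Hence $z(x_0)$ is a boundary point of $\conv z(F_t)$. Apply (B) to a supporting affine function. We obtain a ball $B\subset\{u>t\}$, centered on $\partial\Pi$, whose boundary contains $x_0$ and therefore all the $x_i$. Horizontal translations act affinely on $z$, so in the local computations that follow we may assume $B=B_R(0)$. Put $n_i=x_i/R$ for $i=0,\dots,k$.

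Let $i\ge1$. Then $u(x_i)=t$, and Hopf's lemma gives
\[
\nabla u(x_i)=-\frac{n_i}{\beta_i}\qquad\text{with }0<\beta_i<\infty .
\]
By \eqref{eq:mono}, $n_i\cdot e\ge0$ for all $e$ near $e_N$. Hence $x_i\in\Pi$.

Furthermore $x_i\notin\I$. Otherwise the ball given by \eqref{ass:K} would have the same inner normal at $x_i$ as $B$, and its center would lie beyond $\partial\Pi$. It would then contain $\overline B\setminus\{x_i\}$, and with it another point $x_j$, where $u(x_j)=t$ and $\nabla u(x_j)\neq0$. This contradicts \eqref{eq:ball}. So $u$ is smooth near each $x_i$ (up to $\partial\Omega$, if $t=0$). Set
\[
\beta_0=\sum_{i=1}^k\alpha_i\beta_i,\qquad \mathcal V=\sum_{i=1}^k\alpha_i\beta_i^2-\beta_0^2\ \ge0 .
\]

\step{5}{First variation}
Choose $\delta\in\R$, vectors $\xi_i$ with $\xi_i\cdot n_i=-\beta_i\delta$, and numbers $\gamma_i$ with $\sum\gamma_i=0$, for $i=1,\dots,k$. There are smooth curves $x_i(s)$ with
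\[
x_i(0)=x_i,\qquad\dot x_i(0)=\xi_i,\qquad u(x_i(s))=t+s\delta .
\]
If $t=0$ we take $\delta\ge0$ and $s\ge0$. Define $x_0(s)$ by $z(x_0(s))=\sum(\alpha_i+s\gamma_i)z(x_i(s))$. For small $s$,
\begin{equation}\label{eq:test}
w(x_0(s))\le u_*(x_0(s))\le t+s\delta .
\end{equation}
The velocity $\xi_0=\dot x_0(0)$ is determined by
\begin{equation}\label{eq:velocity}
\xi_0'=\sum_{i=1}^k\big(\alpha_i\xi_i'+\gamma_ix_i'\big),\qquad\xi_0\cdot n_0=-\beta_0\delta .
\end{equation}
Since $n_i\cdot e_N>0$, the horizontal parts $\xi_i'$ are arbitrary. Thus every $\xi_0$ that satisfies the second relation occurs.

Suppose that $t=0$. Then $X_0\in\partial\Omega$, and $\beta_i=1/c$ for all $i$. Let $\nabla w(x_0)$ denote the gradient from the side where $w>0$. By \eqref{eq:test}, $\nabla w(x_0)\cdot\xi_0\le\delta$. The choice $\delta=0$ shows that $\nabla w(x_0)=-mn_0$, and $m\ge0$ by \eqref{eq:mono}. The choice $\delta=1$ gives $m\le c$. But $m=\theta\Phi'(0)c>c$, a contradiction.

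Hence $t>0$ and $X_0\in\Omega\setminus\I$. Now $s$ may have either sign, and \eqref{eq:test} gives $\nabla w(x_0)=-n_0/\beta_0$. In particular $w$ is smooth near $x_0$, and \eqref{eq:sub} holds there.

\step{6}{Second variation}
Introduce the quadratic forms
\[
E_0=D^2w(x_0)+\frac{\mathrm{Id}}{R\beta_0},\qquad E_i=D^2u(x_i)+\frac{\mathrm{Id}}{R\beta_i}\quad(i\ge1),
\]
and the function $\rho(x)=(|x|^2-R^2)/(2R)$. Near $x_i$, $i\ge1$,
\[
u(x)=t-\frac{\rho(x)}{\beta_i}+\frac12E_i[x-x_i]+o(|x-x_i|^2),
\]
and the same formula with $i=0$ holds for $w$. Therefore
\[
\rho(x_i(s))=\beta_i\Big(-s\delta+\frac{s^2}2E_i[\xi_i]\Big)+o(s^2)\qquad(i\ge1).
\]
Since $\rho$ is affine in $z$, we have $\rho(x_0(s))=\sum(\alpha_i+s\gamma_i)\rho(x_i(s))$. The terms of order $s^2$ in \eqref{eq:test} now yield
\begin{equation}\label{eq:second}
\beta_0E_0[\xi_0]\le\sum_{i=1}^k\alpha_i\beta_iE_i[\xi_i]-2\delta\sum_{i=1}^k\gamma_i\beta_i .
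\end{equation}

\emph{Normal direction.} Take $\delta=1$, $\xi_i=-\beta_in_i$ and $\gamma_i=\alpha_i(\beta_i-\beta_0)/R$. By \eqref{eq:velocity}, $\xi_0=-\beta_0n_0$. Hence
\begin{equation}\label{eq:normal}
\beta_0^3E_0[n_0]\le\sum_{i=1}^k\alpha_i\beta_i^3E_i[n_i]-\frac{2\mathcal V}R .
\end{equation}

\emph{Tangential directions.} Take $\delta=0$ and let $T_i=n_i^\perp$. Let $V=\{\sum\gamma_ix_i':\sum\gamma_i=0\}$, and let $W$ be its orthogonal complement in $\R^{N-1}$. The points $x_0,\dots,x_k$ have the same projection $b$ on $W$, and $|b|<R$. For $\eta\in W$ put
\[
J_i\eta=\eta-\frac{\eta\cdot b}{R^2-|b|^2}\,(x_i-b)\in T_i,\qquad i=0,\dots,k .
\]
The quantity $|J_i\eta|^2=|\eta|^2+(\eta\cdot b)^2/(R^2-|b|^2)$ does not depend on $i$. Moreover, $T_0$ is the orthogonal sum of $J_0W$ and $\{\zeta\in T_0:\zeta'\in V\}$.

A vector $\zeta$ of the second space is obtained as $\xi_0$ by taking $\xi_i=0$ and suitable $\gamma_i$. So $E_0[\zeta]\le0$. For $\eta\in W$ take $\xi_i=(\beta_i/\beta_0)J_i\eta$. Then the projection of $\xi_0$ on $W$ is $\eta$, and we can choose the $\gamma_i$ so that $\xi_0=J_0\eta$. Thus \eqref{eq:second} gives
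\[
\beta_0^3E_0[J_0\eta]\le\sum_{i=1}^k\alpha_i\beta_i^3E_i[J_i\eta].
\]
Finally, $E_i\ge0$ on $T_i$ for $i\ge1$, because $u\ge t$ on $\partial B$. Summing over an orthonormal basis of $T_0$ adapted to the splitting, we get
\begin{equation}\label{eq:tangential}
\beta_0^3\tr_{T_0}E_0\le\sum_{i=1}^k\alpha_i\beta_i^3\tr_{T_i}E_i .
\end{equation}

\emph{The equation.} For $i\ge1$,
\[
\beta_i^3\Big(\tr_{T_i}E_i+(p-1)E_i[n_i]\Big)=\beta_i^{p+1}\Delta_pu(x_i)+\frac{N+p-2}R\,\beta_i^2 ,
\]
and the same identity with $i=0$ holds for $w$. We add \eqref{eq:tangential} to $p-1$ times \eqref{eq:normal} and use $\Delta_pu(x_i)=-f$. This gives
\begin{equation}\label{eq:key}
\beta_0^{p+1}\Delta_pw(x_0)\le-f\sum_{i=1}^k\alpha_i\beta_i^{p+1}+\frac{N-p}R\,\mathcal V .
\end{equation}
Since $p\ge N$ and $f\ge0$, Jensen's inequality yields $\Delta_pw(x_0)\le-f$. This contradicts \eqref{eq:sub}. We have proved \eqref{eq:slide}, and hence \eqref{eq:goal}.

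\step{7}{From half-spaces to $K$}
By \eqref{eq:goal}, the compact sets $z(F_t)$ are convex. Separation and (B) show that every $x\in\Pi$ with $u(x)>t$ lies in a ball centered on $\partial\Pi$ and contained in $\{u>t\}$. This holds for every $t\ge0$ and every half-space $\Pi$ whose closure misses $K$.

Now let $u(x)>t'>t\ge0$, and consider
\[
A=\big\{a\in\R^N:\ |a-x|\le|a-q|\ \text{ for all $q$ with }u(q)\le t'\big\}.
\]
This set is compact and convex, and it contains $x$. If it did not meet $K$, it would lie in a half-space $\Pi$ as above. The center of the ball just found would then belong to $A\cap\partial\Pi$, which is absurd. So there is $a\in A\cap K$, and $u\ge t'$ on the closed ball with center $a$ and radius $|x-a|$. A slightly larger open ball contains $x$ and lies in $\{u>t\}$. This proves the first assertion.

Letting $x$ tend to a point of $\partial\Omega\setminus K$, we obtain a ball in $\Omega$ that is centered in $K$ and touches $\partial\Omega$ at that point. This gives \eqref{eq:curv}.
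\end{proof}

\begin{lemma}\label{le:reflection}
Let $p\ge2$ and $N\ge2$, let $u$ solve \eqref{eq:op}, and let $K$ satisfy \eqref{ass:K}. Assume either that \eqref{eq:neumann} holds or that $\Omega$ is a union of balls centered in $K$. Then \eqref{eq:R} holds, and the inner normal ray at each point of $\partial\Omega\setminus K$ meets $K$.
\end{lemma}

\begin{proof}
For a unit vector $e$ and $\lambda\in\R$, let $x^\lambda$ be the reflection of $x$ in the plane $\pi_\lambda=\{x\cdot e=\lambda\}$. Put $u^\lambda(x)=u(x^\lambda)$ and $\Sigma_\lambda=\Omega\cap\{x\cdot e>\lambda\}$, and let $\Sigma^\lambda$ be the reflection of $\Sigma_\lambda$. Let $\lambda(e)$ be the least number such that $\Sigma^\lambda\subset\Omega$ for all $\lambda\ge\lambda(e)$. For such $\lambda$ and $x\in\Sigma_\lambda$, the segment $[x,x^\lambda]$ lies in $\Omega$.

\step{1}{Comparison}
Let $\lambda\ge\max\{\lambda(e),h_K(e)\}$. If $x\in\I\cap\Sigma_\lambda$, then $x^\lambda$ lies in the closure of the ball of \eqref{ass:K}, so $u^\lambda(x)\ge u(x)$. Thus $\varphi=(u-u^\lambda)_+$ vanishes on $\partial\Sigma_\lambda$ and on $\I\cap\Sigma_\lambda$. Testing the equations with $\varphi$, we find
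\[
\int_{\Sigma_\lambda}\big(|\nabla u|^{p-2}\nabla u-|\nabla u^\lambda|^{p-2}\nabla u^\lambda\big)\cdot\nabla\varphi\dd x\le0 .
\]
Hence $\varphi=0$, that is, $u^\lambda\ge u$ in $\{x\cdot e>\lambda\}$. Applied to the plane that bisects $[q,X]$, this gives \eqref{eq:R}, provided that
\begin{equation}\label{eq:critical}
\lambda(e)\le h_K(e)\qquad\text{for every }e .
\end{equation}
This is clear for a union of balls centered in $K$. From now on we assume \eqref{eq:neumann}.

\step{2}{The method of moving planes}
Suppose that $\lambda:=\lambda(e)>h_K(e)$. We show, following Serrin \cite{Se}, that $\Omega$ is symmetric in $\pi_\lambda$. Let $\mathcal A$ be the closed set of points $x\in\partial\Omega$ such that $x^\lambda\in\partial\Omega$ and $\nu(x^\lambda)$ is the reflection of $\nu(x)$. It is nonempty, because at the critical position there is an internal tangency or $\pi_\lambda$ is orthogonal to $\partial\Omega$.

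Let $x\in\mathcal A$ with $x\cdot e\le\lambda$. Near $x$, both $u$ and $u^\lambda$ are smooth solutions in $\Sigma^\lambda$ with nonzero gradient. So $u-u^\lambda\ge0$ solves a linear uniformly elliptic equation there. By \eqref{eq:neumann} it vanishes at $x$ together with its gradient. If $x\in\pi_\lambda$, its second derivatives vanish too, by Serrin's computation. Hopf's lemma, or the corner lemma \cite[Lemma 2]{Se}, gives $u=u^\lambda$ near $x$. Therefore $\mathcal A$ is also open in $\partial\Omega$. It follows that the union of a component of $\Sigma_\lambda$, its base on $\pi_\lambda$ and its reflection is an open subset of $\Omega$ with boundary in $\partial\Omega$. Since $\Omega$ is connected, it equals this set.

\step{3}{The centroid lies in $K$}
Let $g$ be the centroid of $\Omega$. We always have $g\cdot e\le\lambda(e)$, and by Step~2 equality holds if $\lambda(e)>h_K(e)$. So \eqref{eq:critical} follows once we know that $g\in K$.

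Suppose that $g\notin K$, and take $g$ as the origin. For $e$ in the nonempty open set $\mathcal E=\{e:h_K(e)<0\}$, we have $\lambda(e)=0$ and $\Omega$ is symmetric in $e^\perp$. These reflections generate $O(N)$, and $\Omega$ contains the segments described above. Hence $\Omega$ is a ball centered at the origin.

The measure $\mu\ne0$ has no atoms, because $u\in C^1$. So $r:=\max\{|x|:x\in\supp\mu\}>0$. Let $U(|x|)$ be the radial solution of $-\Delta_pU=f$ with the same Cauchy data as $u$ on $\partial\Omega$. It satisfies
\[
s^{N-1}|U'(s)|^{p-1}=\frac{\mu(\Omega)}{|\partial B_1|}+\frac{fs^N}N>0 .
\]
By uniqueness for the analytic Cauchy problem and analytic continuation, $u=U$ for $|x|\ge r$. In particular $u$ is constant and $\nabla u\ne0$ on the sphere $\{|x|=r\}$.

Choose $\bar x\in\supp\mu$ on this sphere and $e\in\mathcal E$ with $\bar x\cdot e\ne0$. Denote $\bar x$ and its reflection in $e^\perp$ by $x_\pm$, so that $x_+\cdot e>0$. If $x_+\in\I$, then $x_-$ lies in the open ball of \eqref{ass:K}, while $u(x_-)=u(x_+)$ and $\nabla u(x_-)\ne0$. This contradicts \eqref{eq:ball}. So $x_+\notin\I$ and $\bar x=x_-$. Near $\bar x$, the supersolution $u$ lies above the solution $u^0$, and they touch at $\bar x$ with nonzero gradient. The strong maximum principle gives $u=u^0$ near $\bar x$. Hence $\mu=0$ near $\bar x$, a contradiction.

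\step{4}{Normals}
If the inner normal ray at $x\in\partial\Omega$ missed $K$, separation would give $e$ with $x\cdot e>h_K(e)$ and $\nabla u(x)\cdot e\ge0$. Since $\nabla u(x)\neq0$, a small change of $e$ would make the last inequality strict. This contradicts \eqref{eq:mono}.
\end{proof}

\section{Proof of Theorem \ref{th:main2}}\label{sec:proof2}

\begin{proof}[Proof of Theorem \ref{th:main2}]
Lemma~\ref{le:reflection} applies, since \eqref{ass:K} is vacuous. We treat case (a) first. Let $\Pi=\{y>0\}$ and $z=(x',s)$ be as in Section~\ref{sec:proof1}, with $K\subset\{y<0\}$. We show that $u$ is a convex function of $z$. This implies \eqref{eq:goal}, and Step~7 of the proof of Theorem~\ref{th:main1} then completes the argument.

\step{1}{A critical plane}
The function $u$ is harmonic and smooth up to the boundary in $\overline\Omega\setminus K$. On $\partial\Omega\cap\overline\Pi$ we have $\nu_y:=\nu\cdot e_N>0$, because the inner normals meet $K$. By \eqref{eq:mono} and the strong maximum principle in a slightly larger half-space, $u_y<0$ on $\overline\Omega\cap\overline\Pi$.

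For $x\in\overline\Omega$ and $0\le h\le y$ consider the symmetric matrix
\[
S_h(x)=(y-h)D^2u(x)-u_y(x)\,\mathrm{Id}.
\]
It is positive definite when $h=y$. We claim that it is always positive definite. If not, choose a pair $(x_0,h)$ at which this fails, with $h$ maximal. Move the origin vertically so that this value of $h$ becomes $0$; the set $K$ still lies in $\{y<0\}$. Then $S:=S_0$ is positive semidefinite on $\overline\Omega\cap\{y\ge0\}$, the point $x_0$ has positive height, and $S(x_0)$ has a unit null vector $\tau$.

\step{2}{A linear equation for second derivatives}
Choose $\eta\in\R^{N-1}$ and $k\in\R$ so that the vector field
\[
\xi(x)=\Big(\eta,\ \frac{k-\eta\cdot x'}y\Big)
\]
equals $\tau$ at $x_0$. In the variables $z$ it is the constant nonzero field $\partial_\xi=\eta\cdot\nabla'+2k\,\partial_s$, while
\[
\Delta=\Delta'+4x'\cdot\nabla'\partial_s+4s\,\partial_s^2+2N\partial_s,\qquad\partial_s=\frac1{2y}\,\partial_y .
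\]
Hence $\partial_\xi\Delta=(\Delta+4\partial_s)\partial_\xi$. The function $Z=\partial_\xi^2u$ therefore satisfies
\begin{equation}\label{eq:Z}
Z=\frac{S[\xi]}y\ge0,\qquad\Delta Z+\frac4y\,Z_y=0\qquad\text{in }\Omega\cap\{y>0\}.
\end{equation}
The open vertical segment from $x_0$ down to $\{y=0\}$ lies in $\Omega$, and $Z>0$ near its lower end. By the strong maximum principle, $Z>0$ in the component of $\Omega\cap\{y>0\}$ that contains the segment. Since $Z(x_0)=0$, we have $x_0\in\partial\Omega$. Hopf's lemma and $S(x_0)\tau=0$ give
\begin{equation}\label{eq:hopf}
(\partial_\nu S)[\tau]=y\,\partial_\nu Z<0\quad\text{at }x_0 .
\end{equation}

\step{3}{The boundary condition}
We use a principal frame at $x_0$. The relations $u=0$ and $|\nabla u|=c$ on $\partial\Omega$, together with $\Delta u=0$, give
\[
D^2u=c\operatorname{diag}(-\kappa_1,\dots,-\kappa_{N-1},H),\qquad
S=c\operatorname{diag}(\nu_y-y\kappa_1,\dots,\nu_y-y\kappa_{N-1},\ \nu_y+yH).
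\]
The inner normal reaches $\{y=0\}$ before it reaches $K$, so $y<\ell\nu_y$. By (a), $\nu_y+yH>0$. Hence $\tau$ is a principal direction, with curvature $\kappa=\nu_y/y$.

A function $\varphi$ that is constant on $\partial\Omega$ satisfies $\varphi_{\tau\tau}=\kappa\varphi_\nu$ at $x_0$. For $\varphi=\frac12|\nabla u|^2$ this reads $c^2\kappa^2-c\,u_{\tau\tau\nu}=-c^2\kappa H$. Thus $u_{\tau\tau\nu}=c\kappa(\kappa+H)$, and
\[
(\partial_\nu S)[\tau]=\nu_yu_{\tau\tau}+y\,u_{\tau\tau\nu}-u_{y\nu}=c\,(y\kappa-\nu_y)(\kappa+H)=0 .
\]
This contradicts \eqref{eq:hopf} and proves the claim.

We return to the original plane. By the first formula in \eqref{eq:Z}, the Hessian of $u$ with respect to $z$ is positive definite on $\overline\Omega\cap\Pi$. Near a point of $\partial\Omega\cap\Pi$, the function $u$ is the positive part of a smooth function that is convex in $z$. So $u$ is locally convex on the convex set $z(\Pi)$, and hence convex. Case (a) is proved.

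\step{4}{Large domains}
We show that (b) forces $H>0$ if $\Lambda$ is large. Normalize so that $0\in K$, $\max_{\overline\Omega}|x|=1$ and $c=1$. Then $\delta:=\diam K\le2/\Lambda$. By Lemma~\ref{le:reflection}, $B_{1-2\delta}(0)\subset\Omega$ and all inner normals meet $\overline{B_\delta(0)}$. So $\partial\Omega$ is a radial graph at distance $O(\delta)$ in $C^1$ from the unit sphere.

Near $\partial\Omega$, the function $u$ solves the one-phase problem $\Delta u=0$ in $\{u>0\}$, $|\nabla u|=1$ on $\partial\{u>0\}$. For this problem, a free boundary that is a Lipschitz graph satisfies interior $C^{1,\alpha}$ estimates that depend only on $N$ and the Lipschitz constant \cite{Ca}. The hodograph transform \cite{KN} and Schauder theory then give interior $C^3$ estimates. Thus our graph is bounded in $C^3$ by a constant depending only on $N$. By interpolation it is as close as we wish to the sphere in $C^2$ when $\Lambda$ is large. Then $H>0$, and case (a) applies.
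\end{proof}

\section{Proof of Theorem \ref{th:main3}}\label{sec:proof3}

\begin{proof}[Proof of Theorem \ref{th:main3}]\leavevmode

\step{1}{Reduction to one phase}
By the maximum principle, $u\le d$ outside $D$ and $u\ge d$ in $D$. If $u\equiv d$ in $D$, then the measure $\mu=-\operatorname{div}(\sigma\nabla u)$, which is carried by $\I\subset D$, vanishes, and so $u\equiv0$. This is impossible. Hence $D=\{u>d\}$. Put
\[
\Theta(t)=\sigma_-\min\{t,d\}+\sigma_+(t-d)_+,\qquad v=\Theta(u).
\]
Then $\nabla v=\sigma\nabla u$ almost everywhere, so $-\Delta v=\mu$. Thus $v$ solves the obstacle problem for the Laplacian in $G$, with obstacle $\Theta(\psi)$ and the same coincidence set. It is harmonic outside $\I$, hence of class $C^1$ in $\overline G$, and
\[
D=\{v>\sigma_-d\}.
\]

\step{2}{The whole space}
Here $v(x)=c_N\int|x-b|^{2-N}\dd\mu(b)$ with $c_N>0$. A point of $D\cap\conv\I$ is itself the center of a ball in $D$. For $x_0\in D\setminus\conv\I$ set
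\[
m=\int\frac{\dd\mu(b)}{|x_0-b|^N},\qquad a=\frac1m\int\frac{b\dd\mu(b)}{|x_0-b|^N}\in\conv\I .
\]
The convexity of $t\mapsto t^{1-N/2}$ gives
\[
v(x)\ge v(x_0)-\frac{N-2}2\,c_N\,m\,\big(|x-a|^2-|x_0-a|^2\big).
\]
So the closed ball with center $a$ and radius $|x_0-a|$ lies in $D$, and so does a slightly larger one. This proves (i).

\step{3}{The disc}
We apply the proof of Theorem~\ref{th:main1} to $v$, with $\Omega=G$, $p=N=2$ and $f=0$. Condition \eqref{ass:K} holds for $\Theta(\psi)$, because $\Theta$ is increasing. Since $G$ is a disc centered in $K$, Lemma~\ref{le:reflection} gives \eqref{eq:R}. The only other use of \eqref{eq:neumann} was to exclude $t=0$ in Step~5. In the present case $x_0\in G$ by \eqref{eq:margin}, and observation (A) applied to the disc $G$ shows that $t=v_*(x_0)>0$. Hence all superlevel sets of $v$ are unions of discs centered in $K$. This proves (ii).

\step{4}{A counterexample in the ball}
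Let $N\ge3$. By scaling we may take $L=1$. Up to a constant factor, Green's function of the unit ball with pole $b=e_1/2$ is
\[
\Gamma(x)=|x-b|^{2-N}-\Big(|x-b|^2+\tfrac34(1-|x|^2)\Big)^{1-N/2}.
\]
It depends only on $x_1$ and $s=|x|^2$. At $s=1$ it vanishes, and $\partial_s\Gamma=-\frac38(N-2)(\frac54-x_1)^{-N/2}$. For small $\delta>0$, the set $D=\{\Gamma>\delta\}$ is a smooth domain containing $[0,b]$. On $\partial D$, for $|x_1|\le\frac12$, the implicit function theorem gives
\[
s=1-\frac{8\delta}{3(N-2)}\Big(\frac54-x_1\Big)^{N/2}+O(\delta^2)\qquad\text{in }C^2 .
\]
Since $N>2$, we can fix $\delta$ so that $s$ is a strictly concave function of $x_1$. Then, whatever the real number $a$, the function $|x-ae_1|^2=s-2ax_1+a^2$ does not attain its minimum over $\partial D$ at a point $x_0$ with first coordinate zero. So no ball centered on the $x_1$-axis touches $\partial D$ from inside at such a point.

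For large $M$, let $\phi_M$ be smooth, concave and nondecreasing, with $\phi_M(t)=t$ for $t\le M$ and $\phi_M$ constant for $t\ge M+1$. Let $\chi_M\in C_c^\infty(D)$ satisfy $0\le\chi_M\le1$ and $\{\chi_M=1\}=\{\Gamma\ge M\}$. Put
\[
d=\delta/\sigma_-,\qquad u=\Theta^{-1}(\phi_M(\Gamma)),\qquad\psi=\chi_Mu .
\]
Then $\psi$ is smooth, and $u$ solves \eqref{eq:op2}--\eqref{eq:dirichlet} with $\I=\{\Gamma\ge M\}$. As $M\to\infty$, the set $\conv(\I\cup\{0\})$ shrinks to $[0,b]$, while $D$ stays fixed. If $D$ were a union of balls centered in this set for every $M$, a limit of such balls would be centered on the axis and would touch $\partial D$ at $x_0$. This contradiction proves (iii).
\end{proof}

\end{document}
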